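\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Nested central configurations]{On spiderweb central configurations and nested regular polyhedra in the $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider central configurations whose bodies occupy the vertices of concentric homothetic regular polygons (spiderweb configurations) or Platonic solids, with or without a body at the center. We prove that the bodies on each polygon or solid must have equal masses, the only exceptions being a single triangle and a single tetrahedron with no central body. We also prove that these masses determine the radii uniquely up to a dilation. There is no restriction on the number of layers, the number of vertices or the masses. The results hold for the power-law potentials with exponent $\alpha\geq0$ in the plane and $\alpha\geq1$ in space, and so in particular for the Newtonian potential.
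\end{abstract}
\maketitle

\section{Introduction and the Main Result}\label{intro}

Let $N$ point masses $m_i>0$ occupy distinct positions $q_i\in\R^d$, where $d=2$ or $3$, and write $r_{ij}=|q_i-q_j|$. Given $\alpha\geq0$, the power-law $N$-body problem is the system
$$m_i\ddot q_i=\frac{\partial U_\alpha}{\partial q_i},\qquad
U_\alpha=\sum_{i<j}m_im_jV_\alpha(r_{ij}),\qquad
V_\alpha(r)=\begin{cases}r^{-\alpha}/\alpha,&\alpha>0,\\-\log r,&\alpha=0.\end{cases}$$
Newton's law corresponds to $\alpha=1$, and $U_0$ is the potential of point vortices in the plane. We denote the total mass by $M$ and the center of mass by $c$.

\begin{definition}
The bodies form a \emph{central configuration} (CC) if, for some $\lambda\in\R$,
\begin{equation}\label{cc}
\sum_{j\neq i}m_j\frac{q_j-q_i}{r_{ij}^{\alpha+2}}=-\lambda(q_i-c),\qquad i=1,\dots,N.
\end{equation}
\end{definition}

A CC released from rest collapses without changing its shape, and a planar CC can also rotate rigidly. Few families of CCs have been classified for all masses. The model result is Moulton's theorem \cite{Moulton}, which gives exactly one collinear CC for each order of the bodies. Tomar \cite{Tomar} recently obtained the analogous statement for convex CCs of four bodies. The family treated here contains Maxwell's ring and its versions with several layers.

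\begin{definition}
Let $\Omega\subset\R^d$ be the set of the $\ell$ vertices of a regular polygon ($d=2$, $\ell\geq3$) or of a Platonic solid ($d=3$), inscribed in the unit sphere about the origin. A \emph{nested configuration} with radii $0<\rho_1<\dots<\rho_n$ has a mass $\mu_a(u)>0$ at each point $\rho_au$, for $1\leq a\leq n$ and $u\in\Omega$, and a mass $\mu_0\geq0$ at the origin. The value $\mu_0=0$ means that there is no central body. We call $\rho_a\Omega$ the $a$-th \emph{shell}. For $d=2$ the configuration is called a \emph{spiderweb} with $n$ rings and $\ell$ spokes.
\end{definition}

Two questions run through the literature on this family.

\begin{center}
\emph{If the masses are constant on each shell, is the nested central configuration\\ unique up to dilation?}

\smallskip
\emph{Must the masses of a nested central configuration be constant on each shell?}
\end{center}

For two rings, Moeckel and Sim\'o \cite{MS} proved existence and uniqueness. Llibre and Mello \cite{LM} studied three and four rings, Corbera, Delgado and Llibre \cite{CDL} constructed CCs with any number of rings, and Saari \cite{Saari} used spiderwebs as models of galaxies. Existence for all shell masses is known; see Montaldi \cite{Montaldi} and H\'enot and Rousseau \cite{HR}. The strongest uniqueness theorem that we know is in \cite{HR}. It covers the Newtonian problem for $\ell\leq9$, and for $10\leq\ell\leq18$ when the masses do not increase outwards and $n$ is not too large. The general case was left open. In space, Corbera and Llibre proved uniqueness for two shells \cite{CL2} and found numerical evidence of it for three \cite{CL3}.

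The second question is an inverse problem. For one polygon with $\ell\geq4$ it was answered by Perko and Walter \cite{PW} and by Elmabsout \cite{Elmabsout}, and for general $\alpha$ by Wang \cite{Wang19}. Santos \cite{Santos19} proved that the masses are equal on each of two homothetic polygons, for a range of potentials including the Newtonian and logarithmic ones. For more polygons his result requires large ratios between the radii. Single Platonic solids, and pairs of tetrahedra, octahedra or cubes, were treated by representation theory in \cite{Santos24,SS}.

We answer both questions for any number of shells.

\begin{theorem}\label{main}
Let $\Omega$ be a regular polygon or a Platonic solid, and let $n\geq1$ and $\alpha\geq0$.
\begin{enumerate}
\item In a nested central configuration the masses are constant on each shell. The only exceptions occur when $n=1$, $\mu_0=0$ and $\Omega$ is a triangle or a tetrahedron.
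\item Assume $\alpha\geq1$ if $d=3$. For any $\mu_0\geq0$ and $\mu_1,\dots,\mu_n>0$ there is, up to dilation, exactly one nested central configuration with central mass $\mu_0$ in which every body of the $a$-th shell has mass $\mu_a$.
\end{enumerate}
\end{theorem}

The exceptions are the classical regular simplices, which are central for all masses. We do not know whether part (2) holds for polyhedra when $\alpha<1$, and we do not consider shells that are rotated against each other. In the Newtonian case we obtain the following counterpart of Moulton's theorem.

\begin{corollary}
Fix $\ell\geq3$, a central mass $\mu_0\geq0$ and $n$ distinct ring masses. Up to similarity, the Newtonian problem has exactly $n!$ spiderweb central configurations with $\ell$ spokes and these masses, one for each order of the rings. The same count holds for nested copies of each Platonic solid.
\end{corollary}

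Our method comes from Wang's paper \cite{Wang22} on centered co-circular CCs, which builds on the work of Cors, Hall and Roberts \cite{CHR}. Wang adds a multiple of $\sum m_im_jr_{ij}^2$ to the potential and studies the sum in two ways. As a function of the ordered positions it is convex, so it has a single critical point. As a function of the masses it is a quadratic form, whose sign is found with the help of circulant matrices and the matrix of ones, and this sign forces the masses to be equal. We follow both steps, and each needs a new ingredient. In the first, convexity appears when the logarithms of the radii are taken as variables. In the second, the potential gives no definite form, because two bodies on one spoke may be arbitrarily close. We use instead a form built from the forces, in which the interactions along a spoke cancel.

Section \ref{sec2} sets up the equations and shows that the radii are the unique minimum of the auxiliary function. Section \ref{sec3} gives a criterion for the symmetry of the masses and checks it for every shell other than a simplex. Section \ref{sec4} deals with the simplices and completes the proof of Theorem \ref{main}.

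\section{Equations for nested central configurations}\label{sec2}

Taking the scalar product of \eqref{cc} with $m_i(q_i-c)$ and summing over $i$ shows that $\lambda>0$. A dilation by a factor $R$ multiplies $\lambda$ by $R^{-\alpha-2}$. Hence each CC has exactly one dilate with $\lambda=M$, which we call \emph{normalized}. Since $M(c-q_i)=\sum_jm_j(q_j-q_i)$, the normalized CCs are the solutions of
\begin{equation}\label{norm}
\sum_{j\neq i}m_j\big(r_{ij}^{-\alpha-2}-1\big)(q_j-q_i)=0,\qquad i=1,\dots,N.
\end{equation}
Equivalently, they are the critical points of the auxiliary function
$$f=\sum_{i<j}m_im_j\Big(V_\alpha(r_{ij})+\frac{r_{ij}^2}{2}\Big)=U_\alpha+\frac M2\sum_im_i|q_i-c|^2.$$
Taking the scalar product of \eqref{norm} with $m_iq_i$ and summing, we also get
\begin{equation}\label{virial}
\sum_{i<j}m_im_j\big(r_{ij}^{-\alpha-2}-1\big)r_{ij}^2=0.
\end{equation}

Let $G$ be the group of orthogonal maps preserving $\Omega$, and let
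$$T=\{u\cdot v:\ u,v\in\Omega,\ u\neq v\}\subset[-1,1).$$
For a function $g$ of the variable $t\in T\cup\{1\}$ we put
$$\langle g\rangle=\sum_{v\in\Omega}g(u\cdot v)=g(1)+\sum_{t\in T}\nu(t)g(t),$$
where $\nu(t)$ is the number of $v\in\Omega$ with $u\cdot v=t$. This does not depend on $u\in\Omega$, because $G$ is transitive on $\Omega$. We also set
$$k_{ab}(t)=\big(\rho_a^2+\rho_b^2-2t\rho_a\rho_b\big)^{-1-\alpha/2},$$
with the convention $k_{aa}(1)=0$. For the body at $\rho_au$, equation \eqref{norm} reads
\begin{equation}\label{shell}
\sum_{b=1}^n\sum_{v\in\Omega}\mu_b(v)\big(k_{ab}(u\cdot v)-1\big)(\rho_bv-\rho_au)=\mu_0\big(\rho_a^{-\alpha-2}-1\big)\rho_au .
\end{equation}

In the rest of this section each $\mu_a$ is constant. The configuration is then $G$-invariant and $c=0$. The stabilizer of $u$ in $G$ fixes only the line $\R u$. So the gradient of $f$ with respect to the body at $\rho_au$ is a multiple of $u$, with a coefficient that depends only on $a$. The gradient with respect to the central body is zero. It follows that the configuration is a normalized CC if and only if $\partial f/\partial\rho_a=0$ for every $a$. For any fixed $u\in\Omega$ we have
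\begin{equation}\label{reduced}
\begin{aligned}
\frac f\ell={}&\sum_a\Big[\frac{\mu_a^2}{2}\sum_{v\neq u}V_\alpha(\rho_a|u-v|)+\mu_0\mu_aV_\alpha(\rho_a)+\frac M2\mu_a\rho_a^2\Big]\\
&+\sum_{a<b}\mu_a\mu_b\sum_{v\in\Omega}V_\alpha(|\rho_au-\rho_bv|).
\end{aligned}
\end{equation}

\begin{lemma}\label{series}
Let $\alpha\geq d-2$. There are constants $c_j\geq0$ such that, for $0<\rho<\rho'$,
$$\sum_{v\in\Omega}V_\alpha(|\rho u-\rho'v|)=\ell V_\alpha(\rho')+\sum_{j\geq1}c_j\frac{\rho^j}{\rho'^{\,j+\alpha}}.$$
\end{lemma}

\begin{proof}
Let $z=\rho/\rho'$ and first suppose $\alpha>0$. The generating function of the Gegenbauer polynomials,
$$(1-2tz+z^2)^{-\alpha/2}=\sum_{j\geq0}C_j^{\alpha/2}(t)z^j,$$
gives the expansion with $c_j=\langle C_j^{\alpha/2}\rangle/\alpha$.

For a polygon, write $t=\cos\theta$. Then $\langle\cos i\theta\rangle$ equals $0$ or $\ell$ for every integer $i$. The generating function is the product of the two factors $(1-ze^{\pm\sqrt{-1}\theta})^{-\alpha/2}$, so
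$$C_j^{\alpha/2}(\cos\theta)=\sum_{i=0}^j\frac{(\alpha/2)_i(\alpha/2)_{j-i}}{i!\,(j-i)!}\cos(j-2i)\theta,$$
where $(\cdot)_i$ is the rising factorial. Thus $c_j\geq0$. For $\alpha=0$ we use instead the series $-\log|1-ze^{\sqrt{-1}\theta}|=\sum_{j\geq1}z^j\cos(j\theta)/j$.

For a polyhedron we have $\alpha\geq1$. By Gegenbauer's connection formula \cite[\S7.1]{AAR}, $C_j^{\alpha/2}$ is then a combination of the Legendre polynomials $P_i=C_i^{1/2}$ with nonnegative coefficients. The addition theorem for the spherical harmonics $Y_{ik}$ gives
$$\ell\langle P_i\rangle=\sum_{u,v\in\Omega}P_i(u\cdot v)=\frac{4\pi}{2i+1}\sum_{k=-i}^{i}\Big|\sum_{u\in\Omega}Y_{ik}(u)\Big|^2\geq0.$$
So again $c_j\geq0$.
\end{proof}

We now put $x_a=\log\rho_a$ and regard $f$ as a function on the convex set
$$\mathcal K=\{\vec x\in\R^n:\ x_1<x_2<\dots<x_n\}.$$

\begin{lemma}\label{unique}
Let $\alpha\geq d-2$, $\mu_0\geq0$ and $\mu_1,\dots,\mu_n>0$. Then $f$ has exactly one critical point in $\mathcal K$. It is a nondegenerate minimum.
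\end{lemma}

\begin{proof}
For every $R>0$ the function $x\mapsto V_\alpha(Re^x)$ is convex. By Lemma \ref{series}, the last sum in \eqref{reduced} is a combination, with nonnegative coefficients, of the functions
$$V_\alpha(e^{x_b})\qquad\text{and}\qquad e^{jx_a-(j+\alpha)x_b},\qquad a<b,\ j\geq1.$$
All of these are convex in $\vec x$. Hence $U_\alpha$ is convex on $\mathcal K$, and
$$D^2f\geq2\ell M\operatorname{diag}(\mu_1\rho_1^2,\dots,\mu_n\rho_n^2)>0.$$
So $f$ has at most one critical point, and such a point is a nondegenerate minimum.

The function $V_\alpha(r)+r^2/2$ is positive and tends to $+\infty$ as $r\to0$ and as $r\to\infty$. On a sublevel set of $f$ the mutual distances are therefore bounded above and bounded away from zero. This bounds $\rho_n$ from above, and it bounds $\rho_1$ and the differences $\rho_{a+1}-\rho_a$ from below. The sublevel sets are thus compact in $\mathcal K$, and the minimum is attained.
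\end{proof}

\begin{remark}
The off-diagonal entries of $D^2f$ are nonpositive. At the critical point, the homogeneity of the force shows that the $a$-th row sum is $(\alpha+2)\ell M\mu_a\rho_a^2$. So the Hessian is diagonally dominant there, as it is for co-circular CCs in \cite{CHR,Wang22}. By the implicit function theorem the radii are analytic functions of the masses. The nondegeneracy refers only to variations of the radii. In the full configuration space, one ring with a central mass can already be degenerate; see \cite{ZX}.
\end{remark}

\section{Symmetry of the masses}\label{sec3}

In this section $\alpha\geq0$ is arbitrary, and the masses on the $a$-th shell form an arbitrary positive vector $\mu_a\in\R^\Omega$.

For a function $g$ on $T\cup\{1\}$, let $[g]$ be the matrix $(g(u\cdot v))_{u,v\in\Omega}$. For a regular polygon or a Platonic solid, $G$ is transitive on the ordered pairs of vertices with a given scalar product. So the matrices $[g]$ are exactly those that commute with $G$. They form an algebra of dimension $s+1$, where $s=|T|$. All its elements are symmetric, so it is commutative. Hence there is an orthogonal decomposition
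$$\R^\Omega=E_0\oplus E_1\oplus\dots\oplus E_s$$
such that each $[g]$ acts on each $E_p$ as a scalar, and the projection $\Pi_p$ onto $E_p$ belongs to the algebra. We write
$$\Pi_p=\frac{\dim E_p}{\ell}\,[\omega_p],\qquad\omega_p(1)=1.$$
Taking the trace of $[g]\Pi_p$, we find that
\begin{equation}\label{eig}
[g]\ \text{acts on }E_p\text{ as the scalar }\langle g\,\omega_p\rangle.
\end{equation}
In particular $\langle\omega_p\omega_{p'}\rangle=0$ for $p\neq p'$. We let $E_0$ be the space of constants, so that $\omega_0=1$. Our aim is to prove that $\Pi_p\mu_a=0$ for all $p\neq0$.

For a polygon the $[g]$ are the symmetric circulant matrices, $s=\lfloor\ell/2\rfloor$, and $\omega_p(\cos\theta)=\cos p\theta$.

Put
$$\kappa_{ab}^p=\langle(k_{ab}-1)\,\omega_p\rangle,$$
and note that $\kappa^p_{ab}=\kappa^p_{ba}$.

\begin{lemma}\label{mode}
Suppose that a nested configuration is a normalized CC. If $p\neq0$ and $\langle t\,\omega_p\omega_{p'}\rangle\neq0$, then
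\begin{equation}\label{modeeq}
\sum_{b=1}^n\big(\rho_b\kappa_{ab}^{p'}-\rho_a\kappa_{ab}^{p}\big)\Pi_p\mu_b=0,\qquad a=1,\dots,n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vec u:\Omega\to\R^d$ be the function $u\mapsto u$, and let $K_{ab}=[k_{ab}-1]$. Matrices act on $\R^d$-valued functions componentwise. Equation \eqref{shell} becomes
\begin{equation}\label{vecshell}
\sum_b\big(\rho_bK_{ab}(\mu_b\vec u)-\rho_a(K_{ab}\mu_b)\,\vec u\big)=\beta_a\vec u,
\end{equation}
where $\beta_a$ is a constant. The linear map $B\phi=\vec u\cdot\Pi_{p'}(\phi\,\vec u)$ on $\R^\Omega$ has the matrix $\ell^{-1}\dim E_{p'}\,[t\,\omega_{p'}]$. By \eqref{eig} it preserves every space of the decomposition, and it acts on $E_p$ as a nonzero scalar.

Apply $\Pi_{p'}$ to \eqref{vecshell} and take the pointwise scalar product with $\vec u$. Since $\Pi_{p'}K_{ab}=\kappa_{ab}^{p'}\Pi_{p'}$, we obtain
$$\sum_b\big(\rho_b\kappa_{ab}^{p'}B\mu_b-\rho_aBK_{ab}\mu_b\big)=\beta_aB\vec 1,$$
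where $\vec 1\in E_0$ is the constant function $1$. Now apply $\Pi_p$. The right side vanishes, and dividing by the eigenvalue of $B$ on $E_p$ gives \eqref{modeeq}.
\end{proof}

The interaction of two bodies on the same spoke enters \eqref{modeeq} through the term $(\rho_b-\rho_a)(k_{ab}(1)-1)$, which is antisymmetric in $a$ and $b$. It therefore drops out of the associated quadratic form. The next lemma controls the remaining terms.

\begin{lemma}\label{pd}
Let $-1\leq t<1$, $\gamma\geq1$ and $\varepsilon\in\{0,1\}$. The $n\times n$ matrix with entries
$$(\rho_a+\rho_b)^\varepsilon\big(\rho_a^2+\rho_b^2-2t\rho_a\rho_b\big)^{-\gamma}$$
is positive definite.
\end{lemma}

\begin{proof}
We have $\rho_a^2+\rho_b^2-2t\rho_a\rho_b=(\rho_a+\rho_b)^2-2(1+t)\rho_a\rho_b$ and
$$0\leq\frac{2(1+t)\rho_a\rho_b}{(\rho_a+\rho_b)^2}\leq\frac{1+t}{2}<1.$$
By the binomial series the entry equals
$$\sum_{j\geq0}\frac{(\gamma)_j}{j!}(2+2t)^j\frac{\rho_a^j\rho_b^j}{(\rho_a+\rho_b)^{2j+2\gamma-\varepsilon}}.$$
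For $\eta>0$ the matrix with entries
\begin{equation}\label{laplace}
(\rho_a+\rho_b)^{-\eta}=\frac1{\Gamma(\eta)}\int_0^\infty\xi^{\eta-1}e^{-\rho_a\xi}e^{-\rho_b\xi}\,d\xi
\end{equation}
is positive definite, because the functions $e^{-\rho_a\xi}$ are linearly independent. So every term of the series is positive semidefinite, and the term $j=0$ is positive definite.
\end{proof}

We can now state the criterion. Sign changes of a function on $T$ are counted in the order of $T$, ignoring zeros.

\begin{lemma}\label{criterion}
Let $p,p'$ be distinct and nonzero, and put $h=\omega_p-\omega_{p'}$. Suppose that
\begin{enumerate}
\item $\langle t\,\omega_p\omega_{p'}\rangle\neq0$;
\item $\langle t^jh\rangle=0$ for $0\leq j<\sigma$, where $\sigma$ is the number of sign changes of $h$ on $T$.
\end{enumerate}
Then every nested CC satisfies $\Pi_p\mu_a=\Pi_{p'}\mu_a=0$ for all $a$.
\end{lemma}

\begin{proof}
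The hypotheses are symmetric in $p$ and $p'$, so it is enough to treat $p$. Normalize the CC, fix $u\in\Omega$ and put $y_a=(\Pi_p\mu_a)(u)$. Evaluate \eqref{modeeq} at $u$, multiply by $y_a$ and sum over $a$. Symmetrizing in $a$ and $b$, and using $\langle h\rangle=0$, we get
\begin{equation}\label{form}
\sum_{a,b}D_{ab}\,y_ay_b=0,\qquad D_{ab}=(\rho_a+\rho_b)\langle h\,k_{ab}\rangle.
\end{equation}
We show that $D$ is definite.

Since $h(1)=0$, only the values of $k_{ab}$ on $T$ occur in $D_{ab}$. As $h\neq0$ and $\langle h\rangle=0$, we have $\sigma\geq1$. Choose points $\tau_1,\dots,\tau_\sigma\in(-1,\max T)\setminus T$, one at each sign change of $h$, and let $Q(t)=\prod_i(t-\tau_i)$. Then $hQ$ does not change sign on $T$ and does not vanish identically there.

Let $P_{ab}$ be the polynomial of degree less than $\sigma$ that interpolates $k_{ab}$ at the $\tau_i$. The Hermite--Genocchi formula for the interpolation error gives, for $t\in T$,
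$$k_{ab}(t)=P_{ab}(t)+\frac{Q(t)}{\sigma!}\int k_{ab}^{(\sigma)}(\xi)\,d\pi_t(\xi).$$
Here $\pi_t$ is the law of a uniformly chosen convex combination of $\tau_1,\dots,\tau_\sigma,t$. It is a probability measure on $[-1,\max T]$ that does not depend on $a$ or $b$. By (2) we have $\langle hP_{ab}\rangle=0$. With $\gamma=1+\alpha/2$, it follows that
$$D_{ab}=\frac{2^\sigma(\gamma)_\sigma}{\sigma!}\sum_{t\in T}\nu(t)h(t)Q(t)\int
\frac{\rho_a^\sigma\rho_b^\sigma(\rho_a+\rho_b)}{(\rho_a^2+\rho_b^2-2\xi\rho_a\rho_b)^{\gamma+\sigma}}\,d\pi_t(\xi).$$
By Lemma \ref{pd} each integrand is a positive definite matrix. So $D$ is definite, and \eqref{form} gives $y_a=0$ for all $a$. Since $u$ was arbitrary, the lemma follows.
\end{proof}

\begin{corollary}\label{polygons}
In a spiderweb CC with $\ell\geq4$ spokes, the masses are constant on each ring.
\end{corollary}

\begin{proof}
Here $s=\lfloor\ell/2\rfloor\geq2$. We check the criterion for $p'=p+1$ and $1\leq p\leq s-1$. First,
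$$\langle t\,\omega_p\omega_{p+1}\rangle=\tfrac14\big\langle1+\cos2\theta+\cos2p\theta+\cos(2p+2)\theta\big\rangle\geq\frac\ell4.$$
Next,
$$h=\cos p\theta-\cos(p+1)\theta=2\sin\frac\theta2\,\sin\frac{(2p+1)\theta}{2}$$
has $p$ zeros in $(0,\pi]$, so $\sigma\leq p$. The polynomials in $t$ of degree less than $p$ are spanned by $\omega_0,\dots,\omega_{p-1}$, and these are orthogonal to $h$. So Lemma \ref{criterion} applies. The pairs $(p,p+1)$ cover all the indices $1,\dots,s$.
\end{proof}

\begin{corollary}\label{solids}
In a CC of nested octahedra, cubes, icosahedra or dodecahedra, the masses are constant on each shell.
\end{corollary}

\begin{proof}
For these solids $\omega_1=t$ and $\omega_2=(3t^2-1)/2$. The values of all the $\omega_p$ on $T$ are as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|ccc|ccc}
&\multicolumn{2}{c|}{\text{octahedron}}&\multicolumn{3}{c|}{\text{cube}}&\multicolumn{3}{c}{\text{icosahedron}}\\ \hline
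\nu&4&1&3&3&1&5&5&1\\
\omega_1=t&0&-1&\frac13&-\frac13&-1&\frac1{\sqrt5}&-\frac1{\sqrt5}&-1\\
\omega_2&-\frac12&1&-\frac13&-\frac13&1&-\frac15&-\frac15&1\\
\omega_3&&&-1&1&-1&-\frac1{\sqrt5}&\frac1{\sqrt5}&-1
\end{array}$$
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
&\multicolumn{5}{c}{\text{dodecahedron}}\\ \hline
\nu&3&6&6&3&1\\
\omega_1=t&\frac{\sqrt5}3&\frac13&-\frac13&-\frac{\sqrt5}3&-1\\
\omega_2&\frac13&-\frac13&-\frac13&\frac13&1\\
\omega_3&-\frac{\sqrt5}3&\frac13&-\frac13&\frac{\sqrt5}3&-1\\
\omega_4&0&-\frac12&\frac12&0&-1\\
\omega_5&-\frac23&\frac16&\frac16&-\frac23&1
\end{array}$$
To verify these tables, extend a row by $\omega_p(1)=1$. The function $v\mapsto\omega_p(u\cdot v)$ is then an eigenvector of the adjacency matrix of the edge graph, and the eigenvalue is the valency times the first entry of the row. Together with $\omega_0=1$ we get $s+1$ distinct eigenvalues, which identifies the $s+1$ spaces $E_p$.

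From the tables we compute the data needed in Lemma \ref{criterion}.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|l|c}
&(p,p')&\langle t\,\omega_p\omega_{p'}\rangle&\text{signs of }\omega_p-\omega_{p'}&\sigma\\ \hline
\text{octahedron}&(1,2)&2&(+,-)&1\\ \hline
\text{cube}&(1,2)&16/9&(+,0,-)&1\\
&(2,3)&8/3&(+,-,+)&2\\ \hline
\text{icosahedron}&(1,2)&8/5&(+,-,-)&1\\
&(2,3)&12/5&(+,-,+)&2\\ \hline
\text{dodecahedron}&(1,2)&8/3&(+,+,0,-,-)&1\\
&(2,3)&4/9&(+,-,0,-,+)&2\\
&(4,5)&5/3&(+,-,+,+,-)&3
\end{array}$$
In every row $\sigma\leq3$ and $\sigma\leq p<p'$. So the polynomials of degree less than $\sigma$ are spanned by $\omega_0,\dots,\omega_{\sigma-1}$, which are orthogonal to $\omega_p-\omega_{p'}$. Lemma \ref{criterion} thus applies to each row, and for each solid the rows cover all the nonzero indices.
\end{proof}

\begin{remark}
Corollary \ref{polygons} remains true if the rings are lifted out of the plane. Let the $a$-th ring have vertices $(\rho_au,z_a)\in\R^3$, where $\rho_a>0$ and the numbers $w_a=\rho_a+\sqrt{-1}\,z_a$ are distinct. Allow any number of further bodies on the vertical axis. The horizontal part of \eqref{norm} still has the form \eqref{vecshell}, with $(z_a-z_b)^2$ added inside $k_{ab}$. So only Lemma \ref{pd} has to be adapted, and it is needed only for $\varepsilon=1$ and $\gamma>1$. In its proof, $(\rho_a+\rho_b)^2$ is replaced by $|w_a+\bar w_b|^2$. For $\delta>1$,
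$$\frac{\rho_a+\rho_b}{|w_a+\bar w_b|^{2\delta}}=\operatorname{Re}\big((w_a+\bar w_b)^{1-\delta}(\bar w_a+w_b)^{-\delta}\big).$$
Both factors on the right are positive definite Hermitian matrices, by the integral in \eqref{laplace}. Schur's product theorem then shows that the left side is positive definite.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec4}

It remains to consider triangles and tetrahedra. For them $s=1$, so Lemma \ref{criterion} has no pair of indices to work with. Here the quadratic term of $f$ is decisive. It contributes the matrix of ones, as it does in \cite{Wang22}.

\begin{lemma}\label{simplex}
Let $\Omega$ be a triangle or a tetrahedron, and suppose that $n\geq2$ or $\mu_0>0$. Then in every nested CC the masses are constant on each shell.
\end{lemma}

\begin{proof}
Normalize the CC. We have $\ell=d+1$, $T=\{-1/d\}$ and $\omega_1=t$. The numbers
$$\langle t\,\omega_1\omega_0\rangle=1+d^{-1},\qquad\langle t\,\omega_1\omega_1\rangle=1-d^{-2}$$
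are nonzero. So \eqref{modeeq} holds for $p=1$, both with $p'=0$ and with $p'=1$. Subtracting the two equations gives
$$\sum_b\big(\kappa_{ab}^0-\kappa_{ab}^1\big)\rho_b\,\Pi_1\mu_b=0.$$
Put $H_{ab}=k_{ab}(-1/d)$. Then
$$\kappa_{ab}^0-\kappa_{ab}^1=\langle(k_{ab}-1)(1-t)\rangle=\ell\,(H_{ab}-1).$$
Fix $u\in\Omega$, let $y_b=\rho_b(\Pi_1\mu_b)(u)$, and let $J$ be the $n\times n$ matrix of ones. We have shown that
$$(H-J)\vec y=0.$$
By Lemma \ref{pd}, $H$ is positive definite.

Let $L$ be the edge length of the outer simplex. All the bodies lie in its convex hull, so all mutual distances are at most $L$. Since $n\geq2$ or $\mu_0>0$, some mutual distance is at most $\rho_n<L$. If $L\leq1$, every term of \eqref{virial} would be nonnegative and one would be positive. Hence $L>1$, and
\begin{equation}\label{negative}
H_{nn}-1=L^{-\alpha-2}-1<0.
\end{equation}

Suppose that $\vec y\neq0$. Then $J\vec y=H\vec y\neq0$, so $\sum_by_b\neq0$. We can therefore write the $n$-th coordinate vector as $\vec e_n=\vec z+\tau\vec y$, where $\tau\in\R$ and $J\vec z=0$. This gives
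$$H_{nn}-1=\vec e_n^{\,T}(H-J)\vec e_n=\vec z^{\,T}(H-J)\vec z=\vec z^{\,T}H\vec z\geq0,$$
contradicting \eqref{negative}. So $\vec y=0$ for every $u$, that is, $\Pi_1\mu_b=0$ for all $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Corollary \ref{polygons} for polygons with $\ell\geq4$, Corollary \ref{solids} for the four larger Platonic solids, and Lemma \ref{simplex} for triangles and tetrahedra. A single regular simplex with unit edges satisfies \eqref{norm} for all masses, so the stated exceptions do occur.

For part (2), each CC has exactly one normalized dilate. We saw in Section \ref{sec2} that the normalized nested CCs with the given masses correspond to the critical points of $f$ in $\mathcal K$. By Lemma \ref{unique} there is exactly one.
\end{proof}

The same quadratic form shows that the correspondence between masses and radii can be inverted.

\begin{corollary}
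Outside the exceptions of Theorem \ref{main}, all the masses of a nested CC are determined by the radii, the central mass $\mu_0$ and the multiplier $\lambda$. In particular, if $\mu_0=0$, the shape of the configuration determines the mass ratios.
\end{corollary}

\begin{proof}
By Theorem \ref{main} each $\mu_a$ is constant, so $c=0$. The radial component of \eqref{cc} is the linear system
$$\sum_bA_{ab}\mu_b=\lambda\rho_a-\mu_0\rho_a^{-\alpha-1},\qquad A_{ab}=\langle(\rho_a-t\rho_b)k_{ab}\rangle.$$
We have
$$A_{ab}+A_{ba}=\sum_{t\in T}\nu(t)(1-t)(\rho_a+\rho_b)k_{ab}(t),$$
which is positive definite by Lemma \ref{pd}. Hence $A$ is invertible.
\end{proof}

\section{Acknowledgment}

Besides the method of \cite{Wang22,CHR}, this paper borrows three standard tools. The positivity of the series in Lemma \ref{series} is, for polygons, a classical property of Laplace coefficients, and it was applied to nested polygons in \cite{MS,HR}. The splitting of the mass equations by symmetry follows \cite{PW,Santos19,Santos24}. The use of polynomial interpolation to find the sign of a sum over a spherical configuration, as in Lemma \ref{criterion}, is familiar from the work of Cohn and Kumar \cite{CK}.

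\end{document}
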